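\documentclass[11pt, a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\Osc}{osc}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rt}{R_{\mathrm{tor}}}
\newcommand{\Rc}{R_{\mathrm{con}}}
\newcommand{\Ri}{R_{\mathrm{in}}}

\begin{document}

\title{Concavity and Sharp Isoperimetric Estimates for the Lowest Eigenvalue of Magnetic Laplacians}
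\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an exact dual formula for the lowest Dirichlet eigenvalue of the Pauli operator on a simply connected planar domain, and deduce that its logarithm is a concave function of the non-negative magnetic field. For a constant field of any strength, we show that the first eigenvalue of the magnetic Dirichlet Laplacian lies between those of two discs, one with the same torsional rigidity as the domain and one with the same conformal radius. As a consequence we obtain the magnetic Faber--Krahn inequality in sharp quantitative form, with optimal dependence on both the asymmetry and the field.
\end{abstract}

\section{Introduction}
Throughout, $\Omega\subset\R^2$ is a bounded domain and $B\in L^\infty_{loc}(\R^2)$ is a real magnetic field. We take $\Psi$ with $\Delta\Psi=B$ in a disc containing $\overline\Omega$ and put $A=(-\partial_2\Psi,\partial_1\Psi)$. Then $\rot A=B$, and $A$ is locally in $W^{1,p}$ for all finite $p$. The form
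$$
 h_{\Omega,A}[u]=\int_\Omega|(-i\nabla+A)u|^2\,dx,\qquad u\in C_c^\infty(\Omega),
$$
generates the magnetic Dirichlet Laplacian, whose lowest eigenvalue is denoted by $\lambda_1(\Omega,B)$. Along with it we study
$$
 \Lambda(\Omega,B):=\inf_{u\in C_c^\infty(\Omega)}\frac{h_{\Omega,A}[u]-\int_\Omega B|u|^2\,dx}{\norm{u}^2},
$$
the lowest Dirichlet eigenvalue of one spin component of the Pauli operator. For a constant field $B_0\geq0$ we have $\Lambda(\Omega,B_0)=\lambda_1(\Omega,B_0)-B_0$. If $\Omega$ is simply connected, both numbers depend only on the restriction of $B$ to $\Omega$.

The commutator estimate and the diamagnetic inequality, see \cite{AHS}, say that
\begin{equation}\label{eq:classical}
 \Lambda(\Omega,B)\geq0,\qquad \lambda_1(\Omega,B)-\lambda_1(\Omega,0)\geq0 .
\end{equation}
Ekholm, Kova\v r\'{\i}k and Portmann \cite{EKP} asked how large these two quantities are, and called bounds on them estimates of the first and of the second type. Their Theorem~2.1 gives
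\begin{equation}\label{eq:ekp}
 \Lambda(\Omega,B)\geq\lambda_1(\Omega,0)\,e^{-2\Osc(\Omega,\Psi)},\qquad \Osc(\Omega,\Psi)=\sup_\Omega\Psi-\inf_\Omega\Psi .
\end{equation}
Later work has mostly concerned strong fields. For positive fields the exact exponential rate was found in \cite{HS} and the prefactor in \cite{BLRS}. See \cite{HKS} for fields which change sign and \cite{LM} for applications to shape optimization.

Less is known at a fixed field strength. Erd\H os \cite{Er} proved that the disc minimizes $\lambda_1(\Omega,B_0)$ among domains of given area. Ghanta, Junge and Morin \cite{GJM} added a remainder containing the power $10/3$ of the asymmetry of $\Omega$, or the power $3$ if the field is weak. Without a field, the optimal power is $2$, by the theorem of Brasco, De Philippis and Velichkov \cite{BDV}. Sharp upper bounds are available for linear images of rotationally symmetric domains \cite{LLR} and for starlike domains \cite{LS}.

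\subsection{Overview of the Main Results}
Our first result replaces \eqref{eq:ekp} by an identity. If $\Omega$ is smooth and simply connected and $B\geq0$ is smooth, then
\begin{equation}\label{eq:dual}
 \Lambda(\Omega,B)=\sup_{\ell,V}\ \inf_{\Omega}\ e^{\ell}\left(\divg V-2B-\frac{|V-\nabla\ell|^2}{4(1-e^{\ell})}\right),
\end{equation}
where $\ell$ runs over smooth negative functions and $V$ over smooth vector fields (Theorem~\ref{thm:dual}). The formula contains no vector potential and no complex-valued function, and it has a convex structure. It implies that on every simply connected domain
\begin{equation}\label{eq:concave-intro}
 B\mapsto\log\Lambda(\Omega,B)\quad\text{is concave on the cone of non-negative fields}
\end{equation}
(Theorem~\ref{thm:concave}).

Our second result is a two-sided comparison with discs. Let $\B_r$ be the disc of radius $r$ centered at the origin. For every $B_0\geq0$,
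\begin{equation}\label{eq:sandwich}
 \lambda_1(\B_{\Rt},B_0)\ \leq\ \lambda_1(\Omega,B_0)\ \leq\ \lambda_1(\B_{\Rc},B_0)
\end{equation}
(Theorem~\ref{thm:sandwich}). Here $\B_{\Rt}$ has the same torsional rigidity as $\Omega$, and $\Rc$ is the maximal conformal radius of $\Omega$. The upper bound is for simply connected domains. The lower bound holds for all domains, strengthens the inequality of Erd\H os, and has a version for arbitrary fields (Theorem~\ref{thm:kj}). For $B_0=0$ the two halves of \eqref{eq:sandwich} are the inequalities of Kohler-Jobin \cite{KJ} and of P\'olya and Szeg\H o \cite{PS}.

Together, \eqref{eq:concave-intro} and \eqref{eq:sandwich} solve the stability problem for the magnetic Faber--Krahn inequality. If $|\Omega|=\pi R^2$, then
\begin{equation}\label{eq:stab}
 \log\frac{\lambda_1(\Omega,B_0)-B_0}{\lambda_1(\B_R,B_0)-B_0}\ \geq\ c\,(1+B_0R^2)\,\A(\Omega)^2,
\end{equation}
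where $\A$ is the Fraenkel asymmetry and $c>0$ is universal. Apart from the value of $c$, this is optimal simultaneously for all $B_0$ (Theorem~\ref{thm:stab}).

These results are proved in Section~\ref{sec:first}, with one existence lemma postponed to the Appendix. In Section~\ref{sec:second} we determine $\lambda_1(\Omega,B_0)-\lambda_1(\Omega,0)$ up to a factor $2$ for all simply connected domains and all $B_0$. Neumann boundary conditions are not treated here.

\subsubsection*{Notation:}
The torsional rigidity of an open set $U$ is
$$
 T(U):=\sup\Big\{2\int_Uv\,dx-\int_U|\nabla v|^2\,dx\ :\ v\in H^1_0(U;\R)\Big\},
$$
and $\Rt$ is defined by $T(\Omega)=T(\B_{\Rt})=\pi\Rt^4/8$. The Saint-Venant inequality \cite{PS} states that $T(U)\leq|U|^2/(8\pi)$. For simply connected $\Omega$, the number $\Rc$ is the supremum of $|g'(0)|$ over conformal maps $g$ of $\B_1$ onto $\Omega$. We write $\delta(x)$ for the distance to $\partial\Omega$ and $\Ri=\sup_\Omega\delta$. Finally, $\A(\Omega)$ is the infimum of $|\Omega\triangle D|/|\Omega|$ over discs $D$ with $|D|=|\Omega|$.

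\section{Estimates of the First Type}\label{sec:first}
We begin with some identities. Let $\nabla_j=\partial_j+iA_j$, $\nabla_A=(\nabla_1,\nabla_2)$ and $D_\pm=\nabla_1\pm i\nabla_2$. To $u\in C_c^\infty(\Omega)$ we associate the rotated current
$$
 J:=\big(\im(\bar u\nabla_2u),\,-\im(\bar u\nabla_1u)\big).
$$
From $[\nabla_1,\nabla_2]=iB$ one finds $\divg J=B|u|^2+2\im(\overline{\nabla_1u}\,\nabla_2u)$, and hence
\begin{equation}\label{eq:Dpm}
 |D_\pm u|^2=|\nabla_Au|^2\pm\big(B|u|^2-\divg J\big).
\end{equation}
In particular $h_{\Omega,A}[u]-\int B|u|^2=\norm{D_-u}^2$. Separating $\bar uD_\pm u$ into real and imaginary parts gives $|u|\,|D_\pm u|=|\frac12\nabla|u|^2\mp J|$. Therefore
\begin{equation}\label{eq:square}
 |D_\pm u|^2\geq X\cdot\big(\nabla|u|^2\mp2J\big)-|X|^2|u|^2\qquad\text{for every }X\in\R^2 .
\end{equation}

Let $k\in L^\infty(\Omega)$. Consider a locally Lipschitz function $\ell<0$ and a locally bounded vector field $V$ on $\Omega$. We call the pair $(\ell,V)$ \emph{admissible for $(B,k)$} if
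\begin{equation}\label{eq:adm}
 \divg V\ \geq\ 2B+k\,e^{-\ell}+\frac{|V-\nabla\ell|^2}{4(1-e^{\ell})}
\end{equation}
in the sense of distributions.

\begin{theorem}\label{thm:dual}
{\rm(i)} If there is an admissible pair for $(B,k)$, then
$$
 h_{\Omega,A}[u]\geq\int_\Omega(B+k)|u|^2\,dx\qquad\text{for all }u\in C_c^\infty(\Omega).
$$
{\rm(ii)} Let $\Omega$ be simply connected with smooth boundary, and let $B\geq0$ and $k>0$ on $\overline\Omega$ belong to $C^\infty(\overline\Omega)$. Suppose that for some $c>1$
\begin{equation}\label{eq:hyp}
 h_{\Omega,A}[u]\geq\int_\Omega(B+ck)|u|^2\,dx\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
Then there is an admissible pair for $(B,k)$ which is smooth on $\overline\Omega$.

In particular, \eqref{eq:dual} holds for $\Omega$ and $B$ as in {\rm(ii)}.
\end{theorem}

\begin{proof}
(i) Put $\theta=e^\ell\in(0,1)$. By \eqref{eq:Dpm} and an integration by parts,
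$$
 \norm{D_-u}^2=\int_\Omega\Big((1-\theta)|D_-u|^2+\theta|D_+u|^2-2\theta B|u|^2-2\nabla\theta\cdot J\Big)dx .
$$
We estimate $|D_\pm u|^2$ by \eqref{eq:square}, with the fields
$$
 X_-=\frac{\theta\,(\nabla\ell-V)}{2(1-\theta)},\qquad X_+=-\frac{\nabla\ell+V}{2}.
$$
They satisfy
\begin{gather*}
 (1-\theta)X_--\theta X_+=\nabla\theta,\qquad (1-\theta)X_-+\theta X_+=-\theta V,\\
 (1-\theta)|X_-|^2+\theta|X_+|^2=\theta\,V\cdot\nabla\ell+\frac{\theta\,|V-\nabla\ell|^2}{4(1-\theta)} .
\end{gather*}
By the first relation the terms containing $J$ cancel. The other two give
$$
 \norm{D_-u}^2\geq\int_\Omega\left(-V\cdot\nabla(\theta|u|^2)-\Big(2B+\frac{|V-\nabla\ell|^2}{4(1-\theta)}\Big)\theta|u|^2\right)dx .
$$
The function $\theta|u|^2$ is non-negative, Lipschitz and compactly supported. Testing \eqref{eq:adm} with it, we see that the right hand side is at least $\int k|u|^2$.

(ii) By Lemma~\ref{lem:exist} there are functions $W_\pm\geq1$ in $C^\infty(\overline\Omega)$ which solve
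\begin{equation}\label{eq:system}
 -\Delta W_\pm+\frac{|\nabla W_\pm|^2}{\rho}=k_\pm\,\rho,\qquad\rho=W_++W_-,
\end{equation}
with $k_-=k$ and $k_+=k+2B$. Subtracting the two equations shows that
\begin{equation}\label{eq:Y}
 Y:=\frac{\nabla W_--\nabla W_+}{2\rho}\qquad\text{satisfies}\qquad\divg Y=\frac{k_+-k_-}{2}.
\end{equation}
Define
\begin{equation}\label{eq:pair}
 w=\log W_-,\qquad \ell=w-\log\rho,\qquad V=2Y-\nabla w .
\end{equation}
Then $\ell<0$ and $2Y=2e^\ell\nabla w-\nabla\log\rho$, so $V-\nabla\ell=-2(1-e^\ell)\nabla w$. The equation for $W_-$ reads
$$
 -\Delta w=k\,e^{-\ell}+(1-e^\ell)|\nabla w|^2 .
$$
Since $\divg V=2B-\Delta w$, we obtain \eqref{eq:adm} with equality.

Finally, $\Lambda(\Omega,B)>0$ by \eqref{eq:ekp}. Formula \eqref{eq:dual} follows from (i), and from (ii) applied to constants $k\in(0,\Lambda(\Omega,B))$.
\end{proof}

\begin{rem}
For $B=0$, $e^\ell=1/2$ and $V=2Z$, condition \eqref{eq:adm} becomes $\divg Z-|Z|^2\geq k$. This is the vector field bound of Hersch and Protter \cite{He,Pr}. The choice $\ell=2\Psi-\mathrm{const}$, $V=\nabla\ell$, $k=0$ gives the commutator estimate. The weighted identity used in (i) is a planar form of the twisted Bochner--Kodaira identity of complex analysis \cite{OT,Be}. The point of the theorem is (ii), which says that nothing is lost in this estimate.
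\end{rem}

The function $|\xi|^2/y$ is convex on $\R^2\times(0,\infty)$ and non-increasing in $y$, and $1-e^\ell$ is concave. Hence, for $k>0$,
\begin{equation}\label{eq:convexity}
 \text{the right hand side of \eqref{eq:adm} is convex in }(B,\log k,\ell,\nabla\ell,V).
\end{equation}
The left hand side is linear, so admissible pairs can be averaged.

\begin{theorem}\label{thm:concave}
Let $\Omega$ be simply connected. Let $B_1,B_2\geq0$ and $B\leq(1-t)B_1+tB_2$ in $\Omega$, where $0\leq t\leq1$. Then
$$
 \Lambda(\Omega,B)\geq\Lambda(\Omega,B_1)^{1-t}\,\Lambda(\Omega,B_2)^{t}.
$$
\end{theorem}

\begin{proof}
Suppose first that the domain and the fields are smooth. Take constants $0<k_j<\Lambda(\Omega,B_j)$. Theorem~\ref{thm:dual}(ii) provides admissible pairs $(\ell_j,V_j)$ for $(B_j,k_j)$. By \eqref{eq:convexity}, the pair $(1-t)(\ell_1,V_1)+t(\ell_2,V_2)$ is admissible for $(B,k_1^{1-t}k_2^t)$. Part (i) gives $\Lambda(\Omega,B)\geq k_1^{1-t}k_2^t$, and we let $k_j\uparrow\Lambda(\Omega,B_j)$.

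For general fields, we replace them by zero outside the domain and mollify. This preserves the hypotheses. The fields converge in $L^3$, so the vector potentials obtained from their logarithmic potentials converge uniformly. The quantity $\Lambda^{1/2}=\inf\norm{D_-u}/\norm u$ is Lipschitz in $A$ for the supremum norm, and the inequality passes to the limit.

For a general domain, let $g$ map $\B_1$ conformally onto $\Omega$. The domains $g(\B_s)$, $s<1$, are smooth and simply connected, and every compact subset of $\Omega$ lies in one of them. Thus $\Lambda(g(\B_s),\cdot)\to\Lambda(\Omega,\cdot)$ as $s\uparrow1$.
\end{proof}

\begin{corollary}\label{cor:tangent}
Let $\Omega$ be simply connected and $B\geq0$. Let $\phi_1$ be the positive normalized ground state of the Dirichlet Laplacian on $\Omega$. Then
\begin{equation}\label{eq:tangent}
 \Lambda(\Omega,B)\leq\lambda_1(\Omega,0)\,\exp\left(-\frac{1}{\lambda_1(\Omega,0)}\int_\Omega B\,\phi_1^2\,dx\right).
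\end{equation}
\end{corollary}

\begin{proof}
The real trial function $\phi_1$ gives $\Lambda(\Omega,tB)\leq\lambda_1(\Omega,0)-t\int B\phi_1^2+t^2\int|A|^2\phi_1^2$. By concavity,
$$
 \log\frac{\Lambda(\Omega,B)}{\lambda_1(\Omega,0)}\leq\frac1t\,\log\frac{\Lambda(\Omega,tB)}{\lambda_1(\Omega,0)},\qquad0<t\leq1 .
$$
Now let $t\downarrow0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:concave} resembles Kingman's theorem \cite{Ki} on the spectral radius of positive matrices, although the Pauli semigroup does not preserve positivity. For a constant field, define $\alpha(B_0)$ by
$$
 \lambda_1(\Omega,B_0)=B_0+\lambda_1(\Omega,0)\,e^{-\alpha(B_0)B_0}.
$$
The theorem shows that $\alpha$ is non-decreasing. Its limit at $0$ is $1/\lambda_1(\Omega,0)$ by perturbation theory. For smooth $\Omega$, its limit at infinity is twice the maximum of the torsion function \cite{HS}.
\end{rem}

We turn to a sharp lower bound which needs no assumption on the topology of $\Omega$ or on the sign of $B$. Let $B^*$ be the symmetric decreasing rearrangement of the function equal to $\max\{B,0\}$ in $\Omega$ and to zero elsewhere. The proof uses Erd\H os' idea \cite{Er} of applying Stokes' theorem on the level sets of $|u|$, and the modified torsional rigidity of Kohler-Jobin \cite{KJ,Br}.

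\begin{theorem}\label{thm:kj}
For every bounded domain $\Omega$ and every field $B$,
$$
 \Lambda(\Omega,B)\geq\Lambda(\B_{\Rt},B^*).
$$
\end{theorem}

\begin{proof}
\emph{Step 1: the radial problem.} Fix $0<\kappa<\Lambda(\B_{\Rt},B^*)$. Let $\beta(r)$ be the mean of $B^*$ over $\B_r$. This function is non-negative, non-increasing and continuous on $[0,\infty)$, and $(r^2\beta)'=2rB^*$. Let $F$ be the regular solution of
$$
 -F''-\frac{F'}{r}+\Big(\frac{\beta^2r^2}{4}-B^*\Big)F=\kappa F,\qquad F(0)=1 .
$$
Then $F>0$ on $[0,\Rt]$. Otherwise $F(|x|)$, cut off at its first zero, would be a trial function with quotient $\kappa$ in the gauge $\frac12\beta(|x|)(-x_2,x_1)$. Put
$$
 y=-\frac{2F'}{rF},\qquad N=\pi r^2\,(y-\beta-\kappa).
$$
Since $rF'=O(r^2)$, the function $y$ is bounded. The equation for $F$ is equivalent to
\begin{equation}\label{eq:N}
 N'=\frac{\pi r^3}{2}\,(y^2-\beta^2).
\end{equation}
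Thus $N=O(r^4)$, and $y$ extends continuously to $r=0$ with $y-\beta=\kappa$ there. As long as $y>\beta$, the function $N$ increases, which forces $y-\beta\geq\kappa$. Consequently
\begin{equation}\label{eq:y}
 y\geq\beta+\kappa\qquad\text{on }[0,\Rt].
\end{equation}

\emph{Step 2: a radius for each level set.} Let $0\neq u\in C_c^\infty(\Omega)$, $f=|u|$ and $M=\max f$. The function $f$ is Lipschitz, and smooth where it is positive. For $0<t<M$ set
$$
 U_t=\{f>t\},\qquad a(t)=|U_t|,\qquad\gamma(t)=\int_{\{f=t\}}|\nabla f|\,ds,\qquad m(t)=\int_{U_t}B\,dx .
$$
By Sard's theorem almost every $t$ is a regular value, and then $0<\gamma(t)<\infty$. We claim that
\begin{equation}\label{eq:tau}
 \tau(t):=\int_t^M\frac{a(s)^2}{\gamma(s)}\,ds\ \leq\ T(U_t).
\end{equation}
Indeed, let $\Gamma=0$ on $[0,t]$ and $\Gamma'=\min\{a/\gamma,n\}$ on $(t,M)$. Then $\Gamma(f)\in H_0^1(U_t)$, and the coarea formula gives
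$$
 T(U_t)\geq\int_t^M\big(2a\Gamma'-\gamma\,\Gamma'^2\big)\,ds\geq\int_t^Ma\,\Gamma'\,ds .
$$
Letting $n\to\infty$ proves \eqref{eq:tau}.

Define $r(t)$ by $\pi r(t)^4/8=\tau(t)$. From $T(U_t)\leq T(\Omega)$ and the Saint-Venant inequality we get
\begin{equation}\label{eq:r}
 r(t)\leq\Rt,\qquad\pi r(t)^2\leq a(t).
\end{equation}
From now on $y$, $\beta$ and $N$ are evaluated at $r(t)$. By the Hardy--Littlewood inequality, $m(t)/a(t)$ is at most the mean of $B^*$ over the centered disc of area $a(t)$. This mean decreases with the radius, so \eqref{eq:r} and \eqref{eq:y} give
\begin{equation}\label{eq:mN}
 m\leq a\beta,\qquad N\leq a\,(y-\beta-\kappa).
\end{equation}
By \eqref{eq:N}, $N$ is a $C^1$ function of $\tau$ with derivative $y^2-\beta^2$. Moreover, $\tau$ is absolutely continuous on $[0,M]$, and $t^2N$ vanishes at both ends of this interval. Hence
\begin{equation}\label{eq:parts}
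 \int_0^Mt^2(y^2-\beta^2)\frac{a^2}{\gamma}\,dt=\int_0^M2tN\,dt .
\end{equation}

\emph{Step 3: the estimate.} On $\{f>0\}$ put $Z=J/f^2$. Locally $Z$ is the field $\nabla\arg u+A$ rotated by $-\pi/2$. Therefore $\divg Z=B$ and $|\nabla_Au|^2=|\nabla f|^2+f^2|Z|^2$. For a regular value $t$, the divergence theorem gives
$$
 m(t)=-\int_{\{f=t\}}Z\cdot\frac{\nabla f}{|\nabla f|}\,ds .
$$
Let $\eta(t)=\beta/y\in[0,1)$. We integrate the pointwise bound
$$
 |\nabla_Au|^2\geq\big(1-\eta(f)^2\big)|\nabla f|^2-2\eta(f)\,f\,Z\cdot\nabla f
$$
by the coarea formula, and subtract $\int Bf^2=\int_0^M2t\,m\,dt$. Using $m\leq a\beta$, we obtain
$$
 \norm{D_-u}^2\geq\int_0^M\Big((1-\eta^2)\gamma-2t(1-\eta)\,a\beta\Big)dt .
$$
The inequality $(\gamma-tay)^2\geq0$ implies
$$
 (1-\eta^2)\gamma\geq2ta\,(y-\eta\beta)-t^2(y^2-\beta^2)\frac{a^2}{\gamma}.
$$
With \eqref{eq:parts} and \eqref{eq:mN} we arrive at
$$
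 \norm{D_-u}^2\geq\int_0^M2t\big(a(y-\beta)-N\big)\,dt\geq\kappa\int_0^M2t\,a\,dt=\kappa\norm u^2 .
$$
It remains to let $\kappa\uparrow\Lambda(\B_{\Rt},B^*)$.
\end{proof}

\subsection{Geometric Bounds for a Constant Field}
From here on the field is a constant $B_0\geq0$. By scaling,
\begin{equation}\label{eq:scaling}
 \Lambda(\B_r,B_0)=r^{-2}\Lambda(\B_1,B_0r^2).
\end{equation}

\begin{theorem}\label{thm:sandwich}
Every bounded domain satisfies
$$
 \lambda_1(\Omega,B_0)\geq\lambda_1(\B_{\Rt},B_0).
$$
If $\Omega$ is simply connected, then also
$$
 \lambda_1(\Omega,B_0)\leq\lambda_1(\B_{\Rc},B_0).
$$
Both inequalities are equalities for discs.
\end{theorem}

\begin{proof}
Since $\pi\Rt^2\leq|\Omega|$, we have $B^*=B_0$ in $\B_{\Rt}$. The lower bound is thus a special case of Theorem~\ref{thm:kj}.

For the upper bound, fix $r<\Rc$ and $0<\kappa<\Lambda(\Omega,B_0)$. There is a univalent map $g$ from a neighbourhood of $\overline{\B_1}$ into $\Omega$ with $|g'(0)|=r$. We pull back functions and the vector potential by $g$. The magnetic form is conformally invariant, and the new field is $B_0|g'|^2$. Hence \eqref{eq:hyp} holds on $\B_1$ for
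$$
 B=B_0|g'|^2,\qquad k=\kappa|g'|^2,\qquad c=\Lambda(\Omega,B_0)/\kappa .
$$
Let $(\ell,V)$ be the admissible pair given by Theorem~\ref{thm:dual}(ii). We average it over the rotations $Q_\omega$ about the origin:
$$
 \bar\ell(x)=\frac1{2\pi}\int_0^{2\pi}\ell(Q_\omega x)\,d\omega,\qquad
 \bar V(x)=\frac1{2\pi}\int_0^{2\pi}Q_\omega^{-1}V(Q_\omega x)\,d\omega .
$$
The function $\log|g'|^2$ is harmonic. On every circle about the origin, the mean of $\log k$ is therefore $\log(\kappa r^2)$, and the mean of $B$ is at least $B_0r^2$. By \eqref{eq:convexity} and Jensen's inequality, $(\bar\ell,\bar V)$ is admissible for the constants $(B_0r^2,\kappa r^2)$.

Theorem~\ref{thm:dual}(i) and \eqref{eq:scaling} now give $\Lambda(\B_r,B_0)\geq\kappa$. Let $\kappa\uparrow\Lambda(\Omega,B_0)$ and $r\uparrow\Rc$.
\end{proof}

\begin{rem}
We have $\Ri\leq\Rc\leq\Rt\leq\sqrt{|\Omega|/\pi}$. The theorem therefore improves both the inequality of Erd\H os and the comparison with an inscribed disc used in \cite{EKP}. The two radii in the theorem are often close. For the unit square, $\Rc\approx0.539$ and $\Rt\approx0.547$, see \cite{PS}. Thus, at every field strength, the square has the eigenvalue of a disc whose radius is known to within $1.5\%$.
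\end{rem}

For long domains the torsional rigidity is large, and the in-radius is the better parameter. For convex domains, \cite{EKP} gives $\Lambda(\Omega,B_0)\geq\lambda_1(\Omega,0)e^{-9B_0\Ri^2/4}$. Theorem~\ref{thm:dual} yields the optimal bound in terms of $\Ri$, which for $B_0=0$ is due to Hersch \cite{He}. Let $\nu(R,B_0)>B_0$ be the lowest Dirichlet eigenvalue of $-d^2/dt^2+B_0^2t^2$ on $(-R,R)$.

\begin{proposition}\label{prop:hersch}
If $\Omega$ is convex, then $\lambda_1(\Omega,B_0)\geq\nu(\Ri,B_0)$. The bound is approached by long rectangles.
\end{proposition}

\begin{proof}
Write $R=\Ri$ and take $B_0<\lambda<\nu(R,B_0)$. The even solution of $-F''+B_0^2t^2F=\lambda F$ with $F(0)=1$ is positive on $[0,R]$. The functions
$$
 W_\pm(t)=\frac{F(t)^2}{2}\pm B_0\int_t^RsF(s)^2\,ds
$$
satisfy $W_\pm'=F(F'\mp B_0tF)$, and they solve \eqref{eq:system} in one variable with $k_\pm=\lambda\pm B_0$. Since
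$$
 \Big(e^{-B_0t^2/2}(F'+B_0tF)\Big)'=-(\lambda-B_0)\,e^{-B_0t^2/2}F<0,
$$
both functions are non-increasing on $[0,R]$, and hence positive there. Formula \eqref{eq:pair} produces functions $\ell(t)<0$ and $v(t)=2B_0t-W_-'/W_-\geq0$ with
$$
 v'=2B_0+(\lambda-B_0)e^{-\ell}+\frac{(v-\ell')^2}{4(1-e^\ell)} .
$$
The function $t(x)=R-\delta(x)$ is convex on $\Omega$, and $|\nabla t|=1$ almost everywhere. So $\divg(v(t)\nabla t)\geq v'(t)$ in the sense of distributions, and the pair $(\ell(t),v(t)\nabla t)$ is admissible for $(B_0,\lambda-B_0)$. This proves the bound.

On $(-R,R)\times(0,L)$, a real product trial function in the gauge $(0,B_0x_1)$ gives $\lambda_1\leq\nu(R,B_0)+\pi^2/L^2$.
\end{proof}

\subsection{Sharp Stability of the Faber--Krahn Inequality}
We first need the dependence of the disc eigenvalue on the radius. Let $j$ be the first positive zero of the Bessel function $J_0$.

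\begin{lemma}\label{lem:discs}
For $0<r\leq R$,
$$
 \frac{R^2}{r^2}\,e^{B_0(R^2-r^2)/j^2}\ \leq\ \frac{\Lambda(\B_r,B_0)}{\Lambda(\B_R,B_0)}\ \leq\ \frac{R^2}{r^2}\,e^{B_0(R^2-r^2)/2}.
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:concave}, $L(b)=\log\Lambda(\B_1,b)$ is concave for $b\geq0$. Estimate \eqref{eq:ekp} with $\Psi=b|x|^2/4$ and Corollary~\ref{cor:tangent} give
$$
 -\frac b2\leq L(b)-L(0)\leq-\frac b{j^2}.
$$
By concavity, all difference quotients of $L$ lie in $[-1/2,-1/j^2]$. Now use \eqref{eq:scaling}.
\end{proof}

\begin{theorem}\label{thm:stab}
There is a universal constant $c>0$ such that \eqref{eq:stab} holds for all $B_0\geq0$ and all bounded domains with $|\Omega|=\pi R^2$.

Conversely, there are a constant $C$ and smooth domains $\Omega_\eps$ of area $\pi R_\eps^2$, with $0<\A(\Omega_\eps)\to0$ as $\eps\to0$, such that for all $B_0\geq0$
\begin{equation}\label{eq:optimal}
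 \log\frac{\lambda_1(\Omega_\eps,B_0)-B_0}{\lambda_1(\B_{R_\eps},B_0)-B_0}\ \leq\ C\,(1+B_0R_\eps^2)\,\A(\Omega_\eps)^2 .
\end{equation}
\end{theorem}

\begin{proof}
As in the non-magnetic case \cite{BDV}, we reduce the problem to the torsional rigidity. The main theorem of \cite{BDV}, for the exponent $q=1$, states that
$$
 \frac{|\Omega|^2}{T(\Omega)}\geq8\pi\big(1+\sigma\A(\Omega)^2\big)
$$
with a universal $\sigma>0$. This means that $R^4/\Rt^4\geq1+\sigma\A(\Omega)^2$. Since $\A\leq2$, it follows that $1-\Rt^2/R^2\geq\sigma'\A(\Omega)^2$ with a universal $\sigma'>0$. By Theorem~\ref{thm:sandwich} and Lemma~\ref{lem:discs},
$$
 \log\frac{\Lambda(\Omega,B_0)}{\Lambda(\B_R,B_0)}\geq\log\frac{R^2}{\Rt^2}+\frac{B_0(R^2-\Rt^2)}{j^2}
 \geq\Big(1+\frac{B_0R^2}{j^2}\Big)\Big(1-\frac{\Rt^2}{R^2}\Big).
$$
This proves \eqref{eq:stab}.

For small $\eps>0$, let $\Omega_\eps$ be the image of $\B_1$ under $z\mapsto z+\eps z^3$. Then $R_\eps^2=1+3\eps^2$ and $\Rc\geq1$. By the upper bounds in Theorem~\ref{thm:sandwich} and Lemma~\ref{lem:discs}, the left hand side of \eqref{eq:optimal} is at most $3\eps^2(1+B_0/2)$.

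It remains to see that $\A(\Omega_\eps)$ is of order $\eps$. In polar coordinates $\partial\Omega_\eps$ is given by $r=1+\eps\cos2\omega+O(\eps^2)$. Hence $\A(\Omega_\eps)=O(\eps)$, and the center $(p,q)$ of an optimal disc is $O(\eps)$. The symmetric difference with this disc has area
$$
 \int_0^{2\pi}|\eps\cos2\omega-p\cos\omega-q\sin\omega|\,d\omega+O(\eps^2)\geq\pi\eps+O(\eps^2),
$$
where we tested the function inside the modulus against $\cos2\omega$.
\end{proof}

\begin{rem}
By \eqref{eq:ekp} and \eqref{eq:tangent}, $j^2e^{-B_0R^2/2}\leq R^2\Lambda(\B_R,B_0)\leq j^2$. In the form considered in \cite{GJM}, inequality \eqref{eq:stab} therefore gives
$$
 \lambda_1(\Omega,B_0)\geq\lambda_1(\B_R,B_0)\Big(1+c\,e^{-B_0R^2/2}\A(\Omega)^2\Big).
$$
The constant $c$ is not explicit, because the constant $\sigma$ of \cite{BDV} is not.
\end{rem}

\section{Estimates of the Second Type}\label{sec:second}
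The lower bounds of \cite{EKP} for the second quantity in \eqref{eq:classical} involve the spectral gap and local values of $\phi_1$. On simply connected domains, it turns out that $\lambda_1(\Omega,0)$ alone determines its size. Put
$$
 E(x):=\begin{cases}x^2/4,&0\leq x\leq2,\\ x-1,&x\geq2.\end{cases}
$$

\begin{theorem}\label{thm:second}
Let $\Omega$ be simply connected, $B_0\geq0$ and $x=B_0/\lambda_1(\Omega,0)$. Then
$$
 E(x)\ \leq\ \frac{\lambda_1(\Omega,B_0)-\lambda_1(\Omega,0)}{\lambda_1(\Omega,0)}\ \leq\ x-1+e^{-x}\ \leq\ 2E(x).
$$
The first inequality holds for every bounded domain.
\end{theorem}

\begin{proof}
The second inequality is Corollary~\ref{cor:tangent}, and the third is elementary. For $x\geq2$ the first one is the commutator estimate. For $x<2$ take the constant $e^\ell=\theta=\frac12-\frac x4$ and $V=-4(1-\theta)\nabla\phi_1/\phi_1$. Then
$$
 \divg V-\frac{|V|^2}{4(1-\theta)}=4(1-\theta)\lambda_1(\Omega,0).
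$$
So the pair is admissible for $(B_0,k)$ with $k=\lambda_1(\Omega,0)(1-x/2)^2$, and Theorem~\ref{thm:dual}(i) applies.
\end{proof}

\begin{rem}
The lower bound is the easy half. With constant $\theta$, the argument amounts to a completion of squares of the kind used by Loss and Thaller \cite{LT}.

The upper bound needs simple connectivity, and therefore so do Theorems~\ref{thm:dual}(ii) and~\ref{thm:concave}. On the annulus $1<|x|<1+\eps$, perturbation theory gives
$$
 \lambda_1(\Omega,B_0)-\lambda_1(\Omega,0)=\frac{B_0^2}{4}\int_\Omega|x|^2\phi_1^2\,dx+o(B_0^2),\qquad B_0\to0 .
$$
If $\eps$ is so small that $\lambda_1(\Omega,0)>2$, this exceeds $B_0^2/(2\lambda_1(\Omega,0))$ for small $B_0$.
\end{rem}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:exist}
Under the assumptions of Theorem~\ref{thm:dual}{\rm(ii)}, the system \eqref{eq:system} with $k_-=k$ and $k_+=k+2B$ has a solution $W_\pm\in C^\infty(\overline\Omega)$ such that $W_\pm\geq1$ in $\Omega$ and $W_\pm=1$ on $\partial\Omega$.
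\end{lemma}

\begin{proof}
After a gauge transformation we may assume that $A\in C^\infty(\overline\Omega)$. Let $s=(s_1,s_2,s_3)$ run along the polygonal path
$$
 (0,0,0)\to(1,0,0)\to(1,1,0)\to(1,1,1).
$$
Put $k_-^s=s_3k$, $k_+^s=s_3k+2s_2B$ and $q=s_3k+s_2B$. There is $\eps_0>0$, independent of $s$, such that
\begin{equation}\label{eq:coercive}
 h_{\Omega,s_2A}[u]-\int_\Omega q|u|^2\,dx\geq\eps_0\norm u^2,\qquad u\in H_0^1(\Omega).
\end{equation}
This follows from \eqref{eq:ekp} when $s_3=0$, and from \eqref{eq:hyp} when $s_2=1$.

Let $G$ be the inverse of the Dirichlet Laplacian on $\Omega$. For $W=(W_+,W_-)\in C^1(\overline\Omega;\R^2)$ define
$$
 K_s(W)_\pm=1+G\Big(k_\pm^s\,\rho-s_1\frac{|\nabla W_\pm|^2}{\rho}\Big),\qquad\rho=\max\{W_++W_-,2\}.
$$
The map $(s,W)\mapsto K_s(W)$ is continuous and compact into $C^1(\overline\Omega;\R^2)$, and $K_{(0,0,0)}$ is constant. By the Leray--Schauder theorem \cite[Thm.~11.6]{GT}, $K_{(1,1,1)}$ has a fixed point provided the fixed points of all $K_s$ are uniformly bounded in $C^1$. Let $W=K_s(W)$. Below, $C$ denotes constants independent of $s$ and $W$.

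\emph{Lower bound.} The functions $W_\pm$ belong to $W^{2,p}(\Omega)$ for all finite $p$ and equal $1$ on $\partial\Omega$. Since $k_\pm^s\geq0$, they satisfy $-\Delta W_\pm+b_\pm\cdot\nabla W_\pm\geq0$ with the bounded coefficients $b_\pm=s_1\nabla W_\pm/\rho$. The maximum principle \cite[Thm.~8.1]{GT} gives $W_\pm\geq1$. Hence $\rho=W_++W_-$, and $W_\pm\in C^\infty(\overline\Omega)$ by elliptic regularity. On the first leg of the path the functions $W_\pm$ are also subharmonic, so $W_\pm\equiv1$. We may thus assume $s_1=1$.

\emph{Reduction to a linear equation.} Let $f=\sqrt\rho$ and let $Y$ be as in \eqref{eq:Y}. Then $\nabla W_\pm=f\nabla f\mp f^2Y$ and $\divg Y=s_2B$. Adding the two equations of the system gives
\begin{equation}\label{eq:f}
 -\Delta f+|Y|^2f=qf .
\end{equation}
The field $Y^\perp=(-Y_2,Y_1)$ has curl $s_2B$. As $\Omega$ is simply connected, $Y^\perp=s_2A+\nabla\chi$ for a smooth real function $\chi$. Moreover $\divg(f^2Y^\perp)=0$, because $f^2Y$ is a gradient. It follows that $u=fe^{i\chi}$ satisfies
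\begin{equation}\label{eq:u}
 (-i\nabla+s_2A)^2u=qu,\qquad S:=|\nabla_{s_2A}u|^2=\frac{|\nabla W_+|^2+|\nabla W_-|^2}{2\rho}.
\end{equation}

\emph{Upper bound.} The function $v=f-\sqrt2$ is non-negative and vanishes on $\partial\Omega$. We apply \eqref{eq:coercive} to $ve^{i\chi}$ and test \eqref{eq:f} with $v$. This gives
$$
 \eps_0\norm v^2\leq\int_\Omega\big(|\nabla v|^2+|Y|^2v^2-qv^2\big)\,dx\leq\sqrt2\int_\Omega qv\,dx .
$$
Hence $\norm f\leq C$. By \eqref{eq:f} we have $v\leq G(qf)$, and $G$ is bounded from $L^2$ to $L^\infty$. Thus $\rho\leq C$.

\emph{Gradient bound.} Now $-\Delta W_\pm\leq C$, so $0\leq W_\pm-1\leq C\,G(1)$. This bounds $|\nabla W_\pm|$, and hence $S$, on $\partial\Omega$. Apply the covariant derivatives $\partial_j+is_2A_j$ to the equation in \eqref{eq:u}. Their commutators with $(-i\nabla+s_2A)^2$ are first order operators with uniformly bounded coefficients. Therefore
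$$
 \Delta S\geq-C_1(S+|u|^2),\qquad\Delta|u|^2=2S-2q|u|^2,
$$
with $C_1$ independent of $s$ and $W$. So $\Delta(S+C_1|u|^2)\geq-C$, and the maximum principle gives $S\leq C$ in $\Omega$. By \eqref{eq:u}, $|\nabla W_\pm|\leq C$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J.~Avron, I.~Herbst, B.~Simon, Schr\"odinger operators with magnetic fields. I. General interactions, \emph{Duke Math. J.} 45 (1978), 847--883.

\bibitem{BLRS} J.-M.~Barbaroux, L.~Le Treust, N.~Raymond, E.~Stockmeyer, On the semiclassical spectrum of the Dirichlet--Pauli operator, \emph{J. Eur. Math. Soc.} 23 (2021), 3279--3321.

\bibitem{Be} B.~Berndtsson, The extension theorem of Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman, \emph{Ann. Inst. Fourier} 46 (1996), 1083--1094.

\bibitem{Br} L.~Brasco, On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique, \emph{ESAIM Control Optim. Calc. Var.} 20 (2014), 315--338.

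\bibitem{BDV} L.~Brasco, G.~De Philippis, B.~Velichkov, Faber--Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{EKP} T.~Ekholm, H.~Kova\v r\'{\i}k, F.~Portmann, Estimates for the lowest eigenvalue of magnetic Laplacians, \emph{J. Math. Anal. Appl.} 439 (2016), 330--346.

\bibitem{Er} L.~Erd\H os, Rayleigh-type isoperimetric inequality with a homogeneous magnetic field, \emph{Calc. Var. Partial Differential Equations} 4 (1996), 283--292.

\bibitem{GJM} R.~Ghanta, L.~Junge, L.~Morin, Quantitative magnetic isoperimetric inequality, \emph{J. Spectr. Theory} 14 (2024); arXiv:2305.07431.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HKS} B.~Helffer, H.~Kova\v r\'{\i}k, M.~P.~Sundqvist, On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator III: magnetic fields that change sign, \emph{Lett. Math. Phys.} 109 (2019); arXiv:1710.07022.

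\bibitem{HS} B.~Helffer, M.~P.~Sundqvist, On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator, \emph{J. Math. Anal. Appl.} 449 (2017), 138--153.

\bibitem{He} J.~Hersch, Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum, \emph{Z. Angew. Math. Phys.} 11 (1960), 387--413.

\bibitem{Ki} J.~F.~C.~Kingman, A convexity property of positive matrices, \emph{Quart. J. Math.} 12 (1961), 283--284.

\bibitem{KJ} M.-Th.~Kohler-Jobin, Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique. I, \emph{Z. Angew. Math. Phys.} 29 (1978), 757--766.

\bibitem{LLR} R.~S.~Laugesen, J.~Liang, A.~Roy, Sums of magnetic eigenvalues are maximal on rotationally symmetric domains, \emph{Ann. Henri Poincar\'e} 13 (2012), 731--750.

\bibitem{LS} R.~S.~Laugesen, B.~A.~Siudeja, Magnetic spectral bounds on starlike plane domains, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 670--689.

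\bibitem{LT} M.~Loss, B.~Thaller, Optimal heat kernel estimates for Schr\"odinger operators with magnetic fields in two dimensions, \emph{Comm. Math. Phys.} 186 (1997), 95--107.

\bibitem{LM} V.~Lotoreichik, L.~Morin, On shape optimization with large magnetic fields in two dimensions, arXiv:2509.08412.

\bibitem{OT} T.~Ohsawa, K.~Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987), 197--204.

\bibitem{PS} G.~P\'olya, G.~Szeg\H o, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Pr} M.~H.~Protter, Lower bounds for the first eigenvalue of elliptic equations, \emph{Ann. of Math.} 71 (1960), 423--444.

\end{thebibliography}

\end{document}
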